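\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of asymptotic phase-locking]{A short proof of asymptotic phase-locking for the Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kuramoto model, complete phase-locking, order parameter, comparison principle}

\begin{document}

\begin{abstract}
Ha and Ryoo proved that a Kuramoto flow with initial order parameter $R_0>0$ becomes phase-locked if the coupling strength exceeds $1.6D(\Omega)/R_0^2$, where $D(\Omega)$ is the diameter of the natural frequencies. They also showed that an explicit majority of the oscillators gathers on a short arc, in the order of their natural frequencies. We give a short elementary proof with the same threshold, the same majority and slightly better asymptotic bounds. We enclose the majority between two test oscillators, which feel the mean field but do not contribute to it. One scalar inequality for their gap then controls the whole ensemble. The {\L}ojasiewicz gradient theorem is not needed.
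\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Our aim is to simplify the proof of the phase-locking theorem of Ha and Ryoo \cite[Theorem 3.2]{HR}. That theorem concerns Kuramoto's model \cite{Ku} of $N$ phases $\theta_i\in\mathbb R$ with natural frequencies $\nu_i$ and coupling strength $\kappa>0$:
\begin{equation}\label{Ku}
\dot\theta_i=\nu_i+\frac{\kappa}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad i\in\cN:=\{1,\dots,N\}.
\end{equation}
We write $\Theta=(\theta_i)_{i\in\cN}$ and $\Omega=(\nu_i)_{i\in\cN}$. A subscript $\cA\subset\cN$ denotes restriction to $\cA$. For a vector $X=(x_i)$ we set
\[
D(X):=\max_{i,j}|x_i-x_j|,\qquad \av{x_i}:=\frac1N\sum_{i=1}^N x_i .
\]
Let $R_0$ be the initial value of $|\av{e^{\mathrm i\theta_i}}|$. The theorem says that $\kappa>1.6D(\Omega)/R_0^2$ forces all phase differences to converge, for every $N$, and it describes the limit.

We keep the plan of \cite{HR}: the order parameter grows until a majority forms, and a majority keeps all phase differences bounded. We make three simplifications in carrying it out.

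First, we do not differentiate the diameter of the majority. We add two test oscillators with the smallest and the largest natural frequency, and confine every phase by comparison with them. Their gap is a smooth function, and one inequality for it gives both the stability of the majority and the boundedness of the remaining phases.

Second, one stopping time and one arc produce the majority for all $R_0\in(0,1]$. This replaces the case analysis of \cite[Lemma 5.1]{HR}. The appendix of \cite{HR}, which checks five conditions in each of two parameter ranges, is replaced by a few lines of arithmetic.

Third, we deduce convergence from the finiteness of the set of equilibria, instead of from the {\L}ojasiewicz theorem. The ordering of the phases is then read off at the limit, with no further Gronwall estimates. The only outside result used is LaSalle's invariance principle.

Section \ref{sec:2} contains the basic identities, the convergence criterion and a review of earlier work. Section \ref{sec:3} states the theorem, and Sections \ref{sec:4} and \ref{sec:5} prove it. Remark \ref{R4.1} and Section \ref{sec:6}, which the proof does not use, recover the other two main theorems of \cite{HR}. Section \ref{sec:7} is a brief conclusion.

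\section{Preliminaries}\label{sec:2}

\begin{definition}
A solution of \eqref{Ku} exhibits \emph{complete phase-locking} if every difference $\theta_i(t)-\theta_j(t)$ converges as $t\to\infty$. A set $\cA\subset\cN$ is a \emph{$\gamma$-ensemble} if $|\cA|\ge\gamma N$.
\end{definition}

We put $\eps:=D(\Omega)/\kappa$. After rescaling time and passing to a rotating frame, we may assume in all proofs that
\[
\kappa=1,\qquad \av{\nu_i}=0,\qquad D(\Omega)=\eps .
\]
Then $\av{\theta_i}$ is constant in time. Also $\av{\nu_i^2}\le\eps^2/4$, because the mean square deviation from the mean is at most that from the midpoint of the range.

\subsection{Order parameters and test oscillators}
Fix a solution $\Theta$. Define $R\in[0,1]$ and $\phi$ by $Re^{\mathrm i\phi}=\av{e^{\mathrm i\theta_j}}$, with $\phi$ arbitrary if $R=0$, and set
\[
F(t,x):=\av{\sin(\theta_j-x)}=R\sin(\phi-x),\qquad
H(t,x):=\av{\cos(\theta_j-x)}=R\cos(\phi-x).
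\]
Thus $\partial_xF=-H$. If at least $pN$ of the phases lie within distance $s\le\pi$ of $x$, then
\begin{equation}\label{H}
p\cos s-(1-p)\le H(t,x)\le R\le1 .
\end{equation}

A \emph{test oscillator} of frequency $\nu$ is a solution of the scalar equation $\dot x=\nu+F(t,x)$. Such solutions exist for all time, and a $2\pi$-translate of one is again one. Each $\theta_i$ is a test oscillator of frequency $\nu_i$. If $x$ and $x'$ have frequencies $\nu$ and $\nu'$, then $d=x'-x$ satisfies
\begin{equation}\label{diff}
\dot d=\nu'-\nu-k(t)\,d,\qquad k(t):=\int_0^1H(t,x+sd)\,ds .
\end{equation}
If $\nu\le\nu'$, it follows that $d\exp(\int k\,dt)$ is nondecreasing. This gives the comparison principle
\begin{equation}\label{comp}
\nu\le\nu',\quad x(t_0)\le x'(t_0)\quad\Longrightarrow\quad x(t)\le x'(t)\quad\text{for all }t\ge t_0 .
\end{equation}

\subsection{A gradient flow formulation}
Write $F_i:=F(t,\theta_i)$, so that $\dot\theta_i=\nu_i+F_i$. Differentiating $R^2=N^{-2}\sum_{i,j}\cos(\theta_j-\theta_i)$ gives $\frac d{dt}R^2=2\av{F_i\dot\theta_i}$. Since $2F_i(\nu_i+F_i)\ge F_i^2-\nu_i^2$, we obtain
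\begin{equation}\label{growth}
\frac d{dt}R^2\ge\av{F_i^2}-\frac{\eps^2}4 .
\end{equation}
The same formula gives the gradient flow identity of \cite{VW}:
\begin{equation}\label{energy}
\frac d{dt}\bigl(R^2+2\av{\nu_i\theta_i}\bigr)=2\av{\dot\theta_i^2}.
\end{equation}

We use LaSalle's principle in the following form (see \cite[Chapter 6]{Te}). A bounded forward orbit of a smooth vector field on $\mathbb R^N$ has a nonempty, compact, connected $\omega$-limit set. If a smooth function has nonnegative derivative along the vector field, then that derivative vanishes on this set.

\begin{lemma}\label{L2.1}
If $\sup_{t\ge0}D(\Theta(t))<\infty$ and $\liminf_{t\to\infty}R(t)>0$, then $\Theta(t)$ converges to an equilibrium.
\end{lemma}

\begin{proof}
The orbit is bounded because $\av{\theta_i}$ is constant. By \eqref{energy}, its $\omega$-limit set $\Lambda$ consists of equilibria. At any point of $\Lambda$ we have $R>0$ and
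\begin{equation}\label{equil}
R\sin(\theta_i-\phi)=\nu_i,\qquad R\cos(\theta_i-\phi)=\pm\sqrt{R^2-\nu_i^2}.
\end{equation}
Averaging the second relation and using $\av{\cos(\theta_i-\phi)}=R$, we see that $R^2$ is a zero of
\[
P(s):=\prod_{\sigma\in\{-1,1\}^N}\Bigl(s-\frac1N\sum_{i=1}^N\sigma_i\sqrt{s-\nu_i^2}\Bigr),\qquad s\ge\max_i\nu_i^2 .
\]
This product is even in each square root, so it is a polynomial in $s$. It is positive for large $s$, so it has finitely many zeros. By \eqref{equil}, each difference $\theta_i-\theta_j$ therefore takes finitely many values modulo $2\pi$ on $\Lambda$. Since $\Lambda$ is connected, these differences are constant on it. So is $\av{\theta_i}$, and hence $\Lambda$ is a single point.
\end{proof}

\subsection{Previous results}
For initial data in a half circle, phase-locking and the ordering of the limit are treated in \cite{CHJK,DB}. Ha, Kim and Ryoo \cite{HKR} discovered that a concentrated majority is stable and bounds all phase differences. They deduced phase-locking for generic data at sufficiently large coupling. Ha and Ryoo \cite{HR} then found the explicit threshold considered here. Cho, Dong, Ha and Ryoo \cite{CDHR} extended the argument to the inertial model, again using a Gronwall inequality for the diameter and a {\L}ojasiewicz theorem.

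Several of our ingredients come from earlier work. Inequality \eqref{growth} is a variant of \cite[Lemma 2.1]{HR}, and a similar estimate appears in \cite{JMB}. The function $f_p$ below is that of \cite{HKR,HR}. The two counting inequalities in Step B are those of \cite[Lemma 5.2]{HR}. Moving arcs that do not lose mass were used for the kinetic model in \cite{HKMP,MP}. The reduction of the equilibrium equations to one polynomial is found in \cite{CHHM}, and an analogue for the Winfree model is in \cite{Ry}.

\section{Description of the main result}\label{sec:3}

For $p\in(\frac12,1]$, set
\[
f_p(x):=2\sin\frac x2\,\Bigl(p\cos\frac x2-(1-p)\Bigr)=p\sin x-2(1-p)\sin\frac x2 .
\]
Let $\phi_1(p)$ be the least root of $f_p(x)=D(\Omega)/\kappa$ in $[0,\pi]$, when there is one. As in \cite{HR}, define
\[
\gamma(r):=\begin{cases}
\frac12+\frac{35}{94}\,r,&0<r\le0.94,\\[2pt]
1-\frac52(1-r),&0.94<r\le1.
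\end{cases}
\]

\begin{theorem}\label{T3.1}
Let $\Theta$ be a solution of \eqref{Ku} with
\[
R_0:=R(0)>0,\qquad \kappa>1.6\,\frac{D(\Omega)}{R_0^2},
\]
and put $\gamma:=\gamma(R_0)$. Then $\phi_1:=\phi_1(\gamma)$ exists and $q:=\gamma\cos\phi_1-(1-\gamma)$ is positive. Moreover, there is a $\gamma$-ensemble $\cA$ for which the following hold, after each phase is shifted by a suitable constant multiple of $2\pi$.
\begin{enumerate}
\item The solution exhibits complete phase-locking.
\item The ensemble concentrates on a short arc:
\[
\lim_{t\to\infty}D(\Theta_\cA(t))\le\phi_1\le\frac{2}{2\gamma-1}\,\frac{D(\Omega)}\kappa .
\]
\item If $i,j\in\cA$ and $\nu_i\ge\nu_j$, then
\[
\frac{\nu_i-\nu_j}\kappa\le\lim_{t\to\infty}\bigl(\theta_i(t)-\theta_j(t)\bigr)\le\frac1q\,\frac{\nu_i-\nu_j}\kappa .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.2]{HR}, which has $3\pi/4$ in place of $2$ in (2), and $\pi/(2\sqrt2\,q)$ in place of $1/q$ in (3). Since $2<3\pi/4$, for $D(\Omega)>0$ the arclength bound of \cite{HR} holds at all times after some finite time. In other words, $\cA$ is a stable ensemble in the sense of that paper. For $D(\Omega)=0$ the bound is zero and must be read as a limit, because identical oscillators that start apart never meet.
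\end{remark}

\section{Partial phase-locking of majority ensembles}\label{sec:4}

In this section we trap a majority between two test oscillators.

\begin{proposition}\label{P4.1}
Let $p\in(\frac12,1]$ and $\ell_0\in(0,\pi)$ satisfy $f_p(\ell_0)>\eps$. Suppose that at time $t_0$ a $p$-ensemble $\cA$ lies, modulo $2\pi$, in a closed interval of length $\ell_0$. Then, after $2\pi$-shifts of the phases,
\[
D(\Theta_\cA(t))\le\ell_0,\qquad D(\Theta(t))\le\ell_0+2\pi,\qquad R(t)\ge p\cos\frac{\ell_0}2-(1-p)>0
\]
for all $t\ge t_0$, and $\limsup_{t\to\infty}D(\Theta_\cA(t))\le\phi_1(p)$.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the test oscillators of frequencies $\min_i\nu_i$ and $\max_i\nu_i$ that start at time $t_0$ from the left and right ends of the interval. Shift all phases so that $\theta_i(t_0)\in[a(t_0),a(t_0)+2\pi)$. By \eqref{comp}, for all $t\ge t_0$,
\begin{equation}\label{fence}
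a\le\theta_i\le b\quad(i\in\cA),\qquad a\le\theta_i\le b+2\pi\quad(i\in\cN).
\end{equation}
It remains to bound the gap $\ell:=b-a\ge0$. The phases in $\cA$ lie within $\ell/2$ of $(a+b)/2$. Hence the sum-to-product formula and \eqref{H} give
\begin{equation}\label{gap}
\dot\ell=\eps-2\sin\frac\ell2\;H\Bigl(t,\frac{a+b}2\Bigr)\le\eps-f_p(\ell)\qquad\text{whenever }\ell\le2\pi .
\end{equation}
The right side is negative at $\ell=\ell_0$, so $\ell(t)\le\ell_0$ for all $t\ge t_0$. Now \eqref{fence} and \eqref{H} give the three bounds. The lower bound for $R$ is positive because $f_p(\ell_0)>0$.

On $[0,\ell_0]$ we have $f_p\ge0$, and therefore $f_p''=-f_p-\frac32(1-p)\sin\frac x2\le0$. Since $f_p(0)\le\eps<f_p(\ell_0)$, the root $\phi_1(p)<\ell_0$ exists, and by concavity $f_p>\eps$ on $(\phi_1(p),\ell_0]$. By \eqref{gap}, $\ell$ decreases at a uniform rate on each compact subinterval of $(\phi_1(p),\ell_0]$. Thus $\limsup_{t\to\infty}\ell(t)\le\phi_1(p)$.
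\end{proof}

\begin{remark}\label{R4.1}
The same proof gives the partial phase-locking theorem \cite[Theorem 3.1]{HR}. For $\cA\subset\cB\subset\cN$, give $a$ and $b$ the extreme frequencies of $\cB$. The proposition then holds with $D(\Omega_\cB)$ in place of $\eps$, also in the definition of $\phi_1(p)$, and with $D(\Theta_\cB)$ in place of $D(\Theta)$.

The additional hypothesis in part (3) of that theorem reads $D(\Omega_\cB)<f_p(\arccos\frac{1-p}p)$. It implies $q_p:=p\cos\phi_1(p)-(1-p)>0$. For $i,j\in\cA$ with $\nu_i\ge\nu_j$, the coefficient in \eqref{diff} for $d=\theta_i-\theta_j$ satisfies $k\le1$ and $\liminf k\ge q_p$, by \eqref{H}. Variation of constants then gives
$\nu_i-\nu_j\le\liminf d\le\limsup d\le(\nu_i-\nu_j)/q_p$.
\end{remark}

\section{Complete phase-locking}\label{sec:5}

We now prove Theorem \ref{T3.1}. Write $r:=R_0$, so that the hypothesis is $\eps<\frac58r^2$. Steps A and B produce a majority to which Proposition \ref{P4.1} applies. Step C estimates $\phi_1$, and Step D concludes.

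\subsection{Step A (A stopping time)}
Let $t_0$ be the first time $t\ge0$ at which $\av{F_i^2}\le\frac8{81}r^4$. On $[0,t_0)$, inequality \eqref{growth} gives
\[
\frac d{dt}R^2\ge\Bigl(\frac8{81}-\frac{25}{256}\Bigr)r^4>0 .
\]
Since $R\le1$, the time $t_0$ is finite, and $R(t_0)\ge r$. Put $x_i:=\cos(\theta_i-\phi)$ at time $t_0$. Then $\av{x_i}=R$ and $F_i^2=R^2(1-x_i^2)$, so
\begin{equation}\label{moments}
\av{x_i}\ge r,\qquad \av{1-x_i^2}\le\tfrac8{81}r^2 .
\end{equation}

\subsection{Step B (A trapped majority)}
Set
\[
c:=1-\tfrac49r,\qquad \cA:=\{i:x_i\ge c\},\qquad p:=|\cA|/N,\qquad \ell_0:=2\arccos c\in(0,\pi).
\]
At time $t_0$ the ensemble $\cA$ lies in an arc of length $\ell_0$. For $x\in[-1,1]$ we have
\[
(1-c)(1+x)-(1-x^2)=(x-c)(1+x)\le2(1-c)\mathbf 1_{\{x\ge c\}},\qquad
(1-c)\mathbf 1_{\{x<c\}}\le1-x .
\]
Averaging these over $x=x_i$ and using \eqref{moments}, we get
\begin{equation}\label{count}
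2p\ge1+\tfrac79r,\qquad 1-p\le\frac{9(1-r)}{4r}.
\end{equation}
Hence $p\ge\gamma(r)$. For $r\le0.94$ this follows from the first bound, since $\frac79>\frac{35}{47}$. For $r>0.94$ it follows from the second, since $\frac9{4r}<\frac52$.

Next, $r\le1$ and the first bound in \eqref{count} give
\[
1-c^2=\tfrac49r\bigl(2-\tfrac49r\bigr)\ge\tfrac{56}{81}r^2,\qquad
2p(1+c)-2\ge\tfrac{10}9r-\tfrac{28}{81}r^2\ge\tfrac{62}{81}r .
\]
As $\sqrt{56}>7.4$ and $62\cdot7.4/729>5/8$, we conclude that
\begin{equation}\label{trap}
f_p(\ell_0)=\sqrt{1-c^2}\,\bigl(2p(1+c)-2\bigr)\ge\tfrac{62\sqrt{56}}{729}\,r^2>\tfrac58r^2>\eps .
\end{equation}

\subsection{Step C (The size of $\phi_1$)}
Let $m:=2\gamma-1\le1$. Both branches of $\gamma(r)$ satisfy $m\ge\frac{35}{47}r$. Since $(\frac{35}{47})^3>0.4>(\frac58)^2$, we have $\eps^2<m^3$. Put $y:=\arctan(\eps/m)$. Then $\tan^2y<m$, which is equivalent to $2\gamma\cos^2y>1$. Therefore
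\[
f_\gamma(2y)=\tan y\,\bigl(2\gamma\cos^2y-(1-m)\cos y\bigr)\ge m\tan y=\eps .
\]
By the intermediate value theorem $\phi_1$ exists, and
\begin{equation}\label{phi}
\phi_1\le2y\le\frac{2\eps}m,\qquad q=2\gamma\cos^2\frac{\phi_1}2-1\ge2\gamma\cos^2y-1>0 .
\end{equation}

\subsection{Step D (Passing to the limit)}
By \eqref{trap}, Proposition \ref{P4.1} applies to $\cA$ at time $t_0$. Lemma \ref{L2.1} then shows that $\Theta(t)$ converges to an equilibrium $\Theta^\infty$. This proves (1).

Since $p\ge\gamma$, we have $f_p\ge f_\gamma$ on $[0,\pi]$, and so $\phi_1(p)\le\phi_1$. Hence $D(\Theta^\infty_\cA)\le\phi_1$, which with \eqref{phi} proves (2).

Finally, let $i,j\in\cA$. Letting $t\to\infty$ in \eqref{diff} gives
\[
\nu_i-\nu_j=k_\infty\,(\theta_i^\infty-\theta_j^\infty),
\]
where $k_\infty$ is the mean of the limiting function $H$ over the segment between $\theta_j^\infty$ and $\theta_i^\infty$. Each point of this segment is within $\phi_1$ of every phase in $\Theta_\cA^\infty$. So $q\le k_\infty\le1$ by \eqref{H}, and (3) follows. \qed

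\section{Instability of dispersed states}\label{sec:6}

For completeness we also recover \cite[Theorem 3.3]{HR}. The volume argument is that of \cite[Section 6]{HR}.

\begin{corollary}
Let $N\ge2$ and $\kappa>1.6ND(\Omega)$. For almost every initial configuration, the conclusions of Theorem \ref{T3.1} hold with $\gamma=\gamma(N^{-1/2})$.
\end{corollary}

\begin{proof}
Choose $\rho<N^{-1/2}$ so close to $N^{-1/2}$ that $\eps<\frac58\rho^2$ and $\frac79\rho\ge\frac{35}{47}N^{-1/2}$. On the torus, the vector field of \eqref{Ku} has divergence $1-NR^2$. Let $U$ be the closed set of points whose forward orbit stays in $\{R\le\rho\}$. By Liouville's formula, the time-$t$ image of $U$ has volume at least $e^{(1-N\rho^2)t}|U|$. The torus has finite volume, so $|U|=0$.

For data outside $U$, restart the flow at a time when $R>\rho$. Steps A and B give \eqref{trap} and $2p-1\ge\frac79\rho$, so $p\ge\gamma(N^{-1/2})$. Step C applies with $r=N^{-1/2}$, and Step D is unchanged.
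\end{proof}

\section{Conclusion}\label{sec:7}

The theorem of Ha and Ryoo follows from two scalar differential inequalities. Inequality \eqref{growth} creates a majority, and inequality \eqref{gap} preserves it and bounds all phase differences. We have not tried to lower the constant $1.6$. The argument does not address the conjecture, stated in \cite{HR}, that for almost every initial configuration a universal multiple of $D(\Omega)$ is a sufficient coupling strength.

\end{document}
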